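\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\s}{\mathbb S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dB}{d_{\mathrm B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
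\newtheorem{example}[theorem]{Example}

\title{Power Tails and Strict Stationarity of the multivariate COGARCH and BEKK GARCH Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Kesten's theorem for the multivariate COGARCH(1,1) process and for BEKK GARCH processes of arbitrary order, although their volatilities do not follow linear random recursions. The noise needs a positive density and some fractional moment, and the coefficients must satisfy an irreducibility condition which holds generically. A stationary solution then exists if and only if a Lyapunov exponent is negative. If the moment Lyapunov function has a positive zero $\kappa$, as it does for Gaussian or Student noise, the stationary volatility has an exact Pareto tail of index $\kappa$ with a polynomially smaller error, and every portfolio return has an exact Pareto tail of index $2\kappa$. The driving L\'evy process may have infinite activity. For BEKK processes driven by normal variance mixtures we also characterise stationarity and the finiteness of moments for all coefficients.
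\end{abstract}

\section{Introduction}
Two theorems lie at the base of the probabilistic theory of univariate GARCH processes. A strictly stationary solution exists exactly when a Lyapunov exponent is negative (\cite{Nelson,BP}), and this solution has power tails even if the noise is Gaussian (\cite{Kesten,Goldie,BDM}). Both have counterparts for the COGARCH process (\cite{KLM04,KLM06}). The tail index determines which moments exist and governs the behaviour of extremes and sample autocovariances (see e.g. \cite{DM}). The proofs use that the volatility solves a linear recurrence equation with iid coefficients. The same is true for multivariate models with constant conditional correlations (\cite{Starica,FM}).

The standard model in which the whole covariance matrix moves is the BEKK model of \cite{EK}. Its continuous time version is the multivariate COGARCH(1,1) (MUCOGARCH) process of \cite{S2010}. In both, a shock $z$ changes the covariance matrix $V$ by $AV^{1/2}zz^\top V^{1/2}A^\top$. In dimension at least two this expression is neither linear nor monotone in $V$, and it is not Lipschitz at the boundary of the cone of positive semi-definite matrices. To our knowledge neither of the two theorems has been established for these models.

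Stationarity of BEKK processes was proved in \cite{BFS} under a spectral radius condition which forces a finite variance. The infinite variance case is left open in \cite[Remark 2.5(ii)]{BFS}, and the same condition is still the one in use (see e.g. \cite{GJ}). For the MUCOGARCH process Stelzer and Vestweber \cite{SV} give sufficient conditions for geometric ergodicity and finite moments, on which the estimation theory of \cite{RS} rests. Their simulations show very heavy tails and suggest that the conditions for fractional moments are not sharp. Power tails have been proved for BEKK models with \emph{Gaussian} noise and \emph{without} lagged covariance matrices (\cite{PW,MP}, see also \cite{DaMe}). These models agree in law with finite-dimensional linear recursions, which also gives a sufficient Lyapunov condition for stationarity. That representation is lost as soon as either restriction is dropped.

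In this paper we prove both theorems for generic BEKK processes of any order and for generic MUCOGARCH processes. The law of the noise, or its L\'evy measure, is assumed to be equivalent to the Lebesgue measure, but no symmetry or smoothness is required. The stationarity criterion includes the critical case, and the tail asymptotics come with an error term.

We compare the volatility with the non-linear, scale invariant process obtained by deleting the constant term. Two properties replace linearity. The transition probabilities of this process are eventually continuous in total variation, even at singular matrices, which yields a spectral gap. Moreover, the dynamics are globally Lipschitz in the Bures--Wasserstein distance. Interpolating between the two properties we continue the Mellin transform of an arbitrary stationary distribution beyond its abscissa of convergence. This one step gives the necessity of the Lyapunov condition, the tail index and the positivity of the tail constant.

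Several ingredients have predecessors. Transfer operators on a sphere go back to \cite{Kesten} (see also \cite{AM,GLP}). The comparison with a homogeneous recursion is the idea of \cite{Goldie}, used in \cite{Mirek} for maps close to similarities. For univariate threshold models \cite{CP} builds test functions from the projected homogeneous chain, and \cite{Cline} proves regular variation in order one. Landau's theorem was used to show positivity of tail constants in \cite{Guivarch,BDGHU}. That BEKK volatilities are polynomials in the past returns was exploited in \cite{BFS}.

Section 2 fixes the notation and Section 3 introduces the processes. The main results are stated in Section 4. Section 5 gives algebraic criteria for the irreducibility assumptions and treats normal variance mixtures without them. All proofs are in Section 6.

\section{Preliminaries}
\subsection{Notation}
We write $\s_d$, $\s_d^+$ and $\s_d^{++}$ for the symmetric, positive semi-definite and positive definite real $d\times d$ matrices, and $\succeq$, $\succ$ for the associated orders. The Euclidean norm and operator norms are denoted by $\|\cdot\|$, the Frobenius (Hilbert--Schmidt) norm by $\|\cdot\|_F$, the spectral radius by $\rho(\cdot)$ and the range by $\ran$. For $y\in\s_d^+$ we put $|y|=\tr y$. A subspace is \emph{proper} if it is neither $\{0\}$ nor the whole space. Cones need not be convex. The constants $c<\infty$ and $q\in(0,1)$ may change from line to line.

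\subsection{The Bures--Wasserstein distance}
For $x,x'\in\s_d^+$ let
\[
\dB(x,x')=\inf\{\|S-S'\|_F:\ SS^\top=x,\ S'S'^\top=x'\},
\]
where $S,S'$ are rectangular matrices of equal size. This is a metric inducing the usual topology (see \cite{BJL}). It satisfies $\dB(rx,r'x)=|\sqrt r-\sqrt{r'}|\,|x|^{1/2}$ and $\|x-x'\|_F\le(|x|^{1/2}+|x'|^{1/2})\dB(x,x')$. Concatenating and multiplying factors gives
\begin{equation}\label{eq:bures}
\dB(x+y,x'+y')^2\le\dB(x,x')^2+\dB(y,y')^2,\qquad \dB(NxN^\top,Nx'N^\top)\le\|N\|\,\dB(x,x').
\end{equation}
The inequality $\|(SS^\top)^{1/2}-(S'S'^\top)^{1/2}\|_F\le\sqrt2\,\|S-S'\|_F$ of Araki and Yamagami \cite{AY} means that
\begin{equation}\label{eq:AY}
\|x^{1/2}-x'^{1/2}\|_F\le\sqrt2\,\dB(x,x').
\end{equation}

\section{Multivariate COGARCH(1,1) and BEKK GARCH processes}\label{sec:models}
\begin{definition}[MUCOGARCH, \cite{S2010}]
Given an $\R^d$-valued L\'evy process $L$ with L\'evy measure $\nu_L$, real $d\times d$ matrices $A,B$ and $C\in\s_d^{++}$, the \textbf{MUCOGARCH process} $G$ and its \textbf{volatility process} $Y$ solve
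\[
dG_t=V_{t-}^{1/2}dL_t,\qquad V_t=C+Y_t,\qquad dY_t=(BY_{t-}+Y_{t-}B^\top)dt+AV_{t-}^{1/2}d[L,L]^d_tV_{t-}^{1/2}A^\top,
\]
where $[L,L]_t^d=\sum_{u\le t}\Delta L_u\Delta L_u^\top$. The \textbf{returns} are $X_n=G_{n+1}-G_n$.
\end{definition}
By \cite[Theorems 3.2 and 3.6]{S2010}, $Y$ exists on the state space $K=\s_d^+$ and satisfies
\begin{equation}\label{eq:volterra}
Y_t=e^{Bt}Y_0e^{B^\top t}+\sum_{0<u\le t}e^{B(t-u)}AV_{u-}^{1/2}\Delta L_u\Delta L_u^\top V_{u-}^{1/2}A^\top e^{B^\top(t-u)}.
\end{equation}
We also need this equation with $C=0$.

\begin{lemma}\label{lem:flow}
Almost surely, for all $\eps\ge0$ and $y\in\s_d^+$, equation \eqref{eq:volterra} with $V=\eps C+Y$ and $Y_0=y$ has a unique c\`adl\`ag solution $Y^{\eps,y}$. The function $D_t=\dB(Y_t^{\eps,y},Y_t^{\eps',y'})^2+(\sqrt\eps-\sqrt{\eps'})^2|C|$ satisfies
\begin{equation}\label{eq:flow}
D_t\le\cE_tD_0,\qquad \cE_t:=e^{2\|B\|t}\prod_{u\le t}\bigl(1+2\|A\|^2\|\Delta L_u\|^2\bigr).
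\end{equation}
In particular $|V_t|\le\cE_t|V_0|$.
\end{lemma}

\begin{definition}[BEKK, \cite{EK}]
Let $(Z_t)_{t\in\Z}$ be iid copies of a random vector $Z$ in $\R^d$ and $C\in\s_d^{++}$. For $i=1,\dots,m$ let $\cA_i(x)=\sum_kA_{ik}xA_{ik}^\top$ and $\cB_i(x)=\sum_kB_{ik}xB_{ik}^\top$ be finite sums with real $d\times d$ matrices, which may vanish. The \textbf{BEKK equations} are
\begin{equation}\label{eq:bekk}
X_t=V_t^{1/2}Z_t,\qquad V_t=C+\sum_{i=1}^m\cA_i(X_{t-i}X_{t-i}^\top)+\sum_{i=1}^m\cB_i(V_{t-i}).
\end{equation}
A \textbf{stationary solution} is a strictly stationary process $(X_t,V_t,Z_t)_{t\in\Z}$ satisfying \eqref{eq:bekk} such that $V_t\in\s_d^+$ and $Z_t$ is independent of $(V_u,Z_{u-1})_{u\le t}$. Uniqueness refers to its law.
\end{definition}

The following Markovian form makes the analogy with the MUCOGARCH process visible. Put $\cB=\sum_i\cB_i$ and, if $\rho(\cB)<1$, $C_*=\sum_{k\ge0}\cB^k(C)$. For block diagonal matrices $y=\operatorname{diag}(y^{(1)},\dots,y^{(m)})$ with blocks in $\s_d$, and $x\in\R^d$, define block diagonal matrices $\bB y$ and $\bA(x)$ by
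\[
(\bB y)^{(i)}=\cB_i(y^{(1)})+y^{(i+1)}\quad(y^{(m+1)}:=0),\qquad \bA(x)^{(i)}=\cA_i(xx^\top).
\]
Let $K\subset\s_{dm}^+$ be the closure of the cone $K_*$ of all finite sums $\sum_{k\ge0}\bB^k\bA(x_k)$. For $m=1$ with $A_{11}$ and $B_{11}$ invertible and no further terms, $K=\s_d^+$. The \textbf{BEKK volatility process} is the Markov chain on $K$ given by
\begin{equation}\label{eq:chain}
Y_{t+1}=\bB Y_t+\bA(X_t),\qquad X_t=V_t^{1/2}Z_t,\qquad V_t=C_*+Y_t^{(1)}.
\end{equation}

\begin{lemma}\label{lem:state}
If \eqref{eq:bekk} has a stationary solution, then $\rho(\cB)<1$. If $\rho(\cB)<1$, then $\rho(\bB)<1$, and the stationary solutions of \eqref{eq:bekk} are precisely the processes obtained from stationary versions of \eqref{eq:chain} on $K$. They satisfy $Y_{t+1}=\sum_{k\ge0}\bB^k\bA(X_{t-k})$.
\end{lemma}

In both models $Y^{\eps,y}$ denotes the volatility process with $C$ replaced by $\eps C$ and initial value $y\in K$. We call $\bar Y^y=Y^{0,y}$ the \textbf{homogeneous process} and write $\bar V^y,\bar X^y$ for its covariance matrices and returns. Finally, $\Sigma=\{\theta\in K:|\theta|=1\}$.

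\section{Stationarity and power tails}\label{sec:main}
For the MUCOGARCH process we make the following assumptions.
\begin{enumerate}
\item[(M1)] $A$ is invertible and the eigenvalues of $B$ have negative real parts. The measure $\nu_L$, finite or not, is equivalent to the Lebesgue measure, and $s_\infty:=\sup\{s\ge0:\int_{\|z\|>1}\|z\|^{2s}\nu_L(dz)<\infty\}>0$.
\item[(M2)] No proper subspace of $\R^d$ is invariant under all the matrices $e^{-Bt}Ae^{Bt}$, $t\in\R$.
\end{enumerate}
Their counterparts for the BEKK process are as follows.
\begin{enumerate}
\item[(B1)] Some $A_{ik}$ is non-zero and $\rho(\cB)<1$. The law of $Z$ is equivalent to the Lebesgue measure, and $s_\infty:=\sup\{s\ge0:\E\|Z\|^{2s}<\infty\}>0$. If all $B_{ik}$ have a common null vector, as in an ARCH model, the density of $Z$ is bounded.
\item[(B2)] There is an $n_0$ such that $\bar V_n^y\succ0$ a.s. for all $n\ge n_0$ and $y\in K\setminus\{0\}$.
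\end{enumerate}
Conditions (M2) and (B2) say that volatility spreads from every direction to all others. They play the role of the positivity assumption in \cite{Kesten} and hold outside a proper algebraic set of coefficients, see Proposition \ref{prop:irred}. \emph{Throughout this section we assume either (M1), (M2) or (B1), (B2).}

\begin{prop}[Lyapunov exponents]\label{prop:lyap}
For $s\in[0,s_\infty)$ the limit
\[
\Lambda(s)=\lim_{n\to\infty}\frac1n\log\E|\bar Y_n^y|^s
\]
exists and is the same for all $y\in K\setminus\{0\}$. The function $\Lambda$ is real analytic and strictly convex, and $n^{-1}\log|\bar Y_n^y|\to\gamma:=\Lambda'(0)$ a.s.
\end{prop}

\begin{theorem}[Stationarity and power tails]\label{th:main}\
\begin{enumerate}
\item[(i)] The volatility process has a stationary distribution $\pi$ if and only if $\gamma<0$. In this case $\pi$ is unique. For every $s\in(0,s_\infty)$ with $\Lambda(s)<0$ we have $\int|y|^s\pi(dy)<\infty$ and $\|\p(Y_t^{1,y}\in\cdot)-\pi\|_{\mathrm{TV}}\le c(1+|y|^s)q^t$ for all $y\in K$.
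\item[(ii)] Suppose that $\Lambda(\kappa)=0$ for some $\kappa\in(0,s_\infty)$, so that $\gamma<0$. Then there are $c_0>0$, $\delta>0$ and a probability measure $\mu$ with support $\Sigma$ such that for every Lipschitz function $\phi$ on $\Sigma$
\begin{equation}\label{eq:tail}
\int_{|y|>x}\phi\Bigl(\frac y{|y|}\Bigr)\pi(dy)=c_0\,\mu(\phi)\,x^{-\kappa}+O(x^{-\kappa-\delta}),\qquad x\to\infty.
\end{equation}
In particular, $\pi$ has a finite moment of order $s>0$ if and only if $s<\kappa$. Neither $\gamma$, $\kappa$ nor $\mu$ depends on $C$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Regular variation of the process]\label{th:rv}
In the setting of Theorem \ref{th:main}(ii) let $Y_0$ have law $\pi$. Fix $n\ge0$, put $\Upsilon=(V_k^{1/2},X_k)_{0\le k\le n}$, and let $\bar\Upsilon^\theta$ be the same vector for the homogeneous process started at $\theta$. For every bounded continuous $g$ vanishing near zero
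\begin{equation}\label{eq:rv}
\lim_{x\to\infty}x^{2\kappa}\,\E g(\Upsilon/x)=c_0\int_\Sigma\int_0^\infty\E g(\sqrt r\,\bar\Upsilon^\theta)\,\kappa r^{-\kappa-1}dr\,\mu(d\theta).
\end{equation}
For every $u\in\R^d\setminus\{0\}$ there are $a_u,b_u\in(0,\infty)$ with
\[
\p(u^\top V_0u>x)\sim a_ux^{-\kappa},\qquad \p(u^\top X_0>x)\sim b_ux^{-2\kappa},\qquad x\to\infty.
\]
\end{theorem}

For the usual noise distributions the zero $\kappa$ exists on the whole stationarity region.

\begin{prop}[Existence of the tail index]\label{prop:kappa}
If $\gamma<0$, then $\Lambda$ has a zero in $(0,s_\infty)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $s_\infty=\infty$;
\item[(ii)] $s_\infty<\infty$, the moment defining $s_\infty$ is infinite at $s=s_\infty$ and, for the BEKK process, the $A_{ik}$ have no common null vector.
\end{enumerate}
\end{prop}
Case (i) contains Gaussian innovations, compound Poisson processes with Gaussian jumps, and normal inverse Gaussian and variance gamma noise. Case (ii) contains Student noise.

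\begin{remark}[Relation to first moment conditions]
Let $s_\infty>1$. For a BEKK process with $m=1$ and $\E ZZ^\top=I_d$ the matrix $\E\bar Y_n^y=(\cA_1+\cB_1)^ny$ is eventually positive definite, so $\Lambda(1)=\log\rho(\cA_1+\cB_1)$. For a MUCOGARCH process with $\int zz^\top\nu_L(dz)=\sigma_LI_d$ one finds in the same way that $\Lambda(1)$ is the largest real part of an eigenvalue of $x\mapsto Bx+xB^\top+\sigma_LAxA^\top$ on $\s_d$. The conditions of \cite[Theorem 2.4]{BFS} and \cite[Theorem 4.3(i)]{SV} then both say that $\Lambda(1)<0$. On the boundary $\Lambda(1)=0$ Theorem \ref{th:main} applies with $\kappa=1$. Hence these integrated models are strictly stationary, and $\p(u^\top X_0>x)\sim b_ux^{-2}$.
\end{remark}

\section{Irreducible and reducible coefficients}\label{sec:irred}
\begin{prop}[Criteria for irreducibility]\label{prop:irred}\
\begin{enumerate}
\item[(i)] Condition (M2) holds if $A$ and $B$ have no common proper invariant subspace in $\mathbb C^d$.
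\item[(ii)] Assume (B1), put $A=A_{11}$, and let $B=B_{11}$ be invertible. Then (B2) holds if the matrices $B^{-j-1}AB^j$, $0\le j<d^2$, have no common proper invariant subspace in $\R^d$. If all eigenvalues of $B$ are positive, it suffices that $A$ and $B$ have none.
\item[(iii)] The condition in (i) and the first condition in (ii) hold for all pairs $(A,B)$ outside a proper algebraic subset.
\item[(iv)] Under (B1), condition (B2) also holds if the vectors $A_{1k}x$ span $\R^d$ for every $x\ne0$.
\end{enumerate}
\end{prop}

\begin{example}
Let $B$ be diagonal with distinct entries, negative for the MUCOGARCH and positive for the BEKK process. Its invariant subspaces are the coordinate subspaces. So (M2), respectively (B2), holds as soon as the directed graph of the non-zero entries of $A$ is strongly connected. Arbitrarily weak spillovers of this kind force all assets to share one tail index.

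If instead $A$ and $B$ are both diagonal and the noise is rotation invariant, every diagonal entry of $V$ has the law of a univariate (CO)GARCH volatility, with an index of its own. Hence irreducibility cannot be omitted from Theorem \ref{th:rv}.
\end{example}

We do not determine the tails for general reducible coefficients. Stationarity and moments, however, can be characterised for \emph{all} BEKK coefficients when $Z$ has the law of $\sqrt\tau N$, with $N$ standard normal and $\tau>0$ independent of $N$. This includes Gaussian and Student innovations. We use an infinite-dimensional version of the random coefficient representation of \cite{PW,MP}.

Let $\rho(\cB)<1$, as is necessary by Lemma \ref{lem:state}, and write $(\bB^k\bA(x))^{(1)}=\sum_j\Psi_{kj}xx^\top\Psi_{kj}^\top$. In the standard BEKK(1,1) model the sum has the single term $\Psi_k=B^kA$. Fix $r\in(\rho(\bB),1)$ and let $\mathcal H$ be the Hilbert space of sequences $\bx=(x_k)_{k\ge0}$ in $\R^d$ with $\|\bx\|^2=\sum_kr^k\|x_k\|^2<\infty$. With iid standard normal variables $\xi_{kj}$, independent of $\tau$, put
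\[
\Xi\bx=\sum_{k,j}\xi_{kj}\Psi_{kj}x_k,\qquad \bT\bx=(\sqrt\tau\,\Xi\bx,x_0,x_1,\dots).
\]
Here $\E\|\Xi\|_F^2=\sum_{k,j}r^{-k}\|\Psi_{kj}\|_F^2<\infty$, so that the Gaussian operator $\Xi$ has moments of all orders. Let $\Pi_n=\bT_1\cdots\bT_n$ be a product of iid copies of $\bT$.

\begin{theorem}[Normal variance mixtures]\label{th:gauss}
Let $\E\log^+\tau<\infty$. Then \eqref{eq:bekk} has a stationary solution if and only if $\gamma_\bT:=\lim_nn^{-1}\E\log\|\Pi_n\|<0$. The solution is unique. For $s>0$ it satisfies $\E\|X_0\|^{2s}<\infty$ if and only if $\E\tau^s<\infty$ and $\E\|\Pi_n\|^{2s}<1$ for some $n$.
\end{theorem}

\section{Proofs}
After collecting some tools we prove the main results for an abstract class of recursions, and then show that both models belong to it.

\subsection{Tools}\label{sec:tools}
We call a set $D$ \emph{small} for a Markov kernel $P$ if there are $k$ and $\beta>0$ such that $P^k(x,\cdot)\wedge P^k(x',\cdot)$ has mass at least $\beta$ for all $x,x'\in D$. Three classical results will be used.
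\begin{itemize}
\item \emph{Harris' theorem} (see \cite[Theorem 1.5]{HMS}). Let $U\ge0$ satisfy $PU\le aU+b$ with $a<1$, and let all sets $\{U\le R\}$ be small. Then $P$ has a unique invariant probability measure $\pi$, $\pi(U)<\infty$, and $\|P^n(x,\cdot)-\pi\|_{\mathrm{TV}}\le c(1+U(x))q^n$.
\item \emph{The Krein--Rutman theorem} (see \cite{Nussbaum}). The spectral radius of a positive operator on $C(\Sigma)$ lies in its spectrum. If it exceeds the essential spectral radius, it is an eigenvalue with a non-negative eigenfunction.
\item \emph{Landau's theorem} (\cite[Chapter II, Theorem 5b]{Widder}). The Laplace transform of a positive measure on $[0,\infty)$ has no holomorphic extension to a neighbourhood of its abscissa of convergence, if the latter is finite.
\end{itemize}

\begin{lemma}\label{lem:small}
Let $P$ be a Feller kernel and $D$ a compact set. Suppose that $P^n\ge P'$ for a kernel $P'$ which is non-zero and continuous in total variation at a point $x_0$. Suppose also that for every open $O\ni x_0$ there is a $k$ with $P^k(x,O)>0$ for all $x\in D$. Then $D$ is small.
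\end{lemma}
\begin{proof}
Let $3\beta$ be the mass of $P'(x_0,\cdot)$ and choose $O$ such that $|P'(x,\cdot)-P'(x_0,\cdot)|$ has mass at most $\beta$ for $x\in O$. Then $P^n(x,\cdot)\wedge P^n(x',\cdot)$ has mass at least $\beta$ for $x,x'\in O$. By lower semicontinuity $P^k(\cdot,O)\ge\beta'>0$ on $D$. So the definition is met with $k+n$ and $\beta\beta'^2$.
\end{proof}

The next lemma is a simple case of known results on images of measures (see \cite{ABP}).
\begin{lemma}\label{lem:image}
Let $\Phi_j,\Phi:\R^N\to\R^k$ be $C^1$ maps with $\Phi_j\to\Phi$ and $D\Phi_j\to D\Phi$ locally uniformly. Let $\omega$ be a finite absolutely continuous measure such that $D\Phi$ is onto $\omega$-a.e. Then $\omega\circ\Phi^{-1}$ is absolutely continuous and $\omega\circ\Phi_j^{-1}\to\omega\circ\Phi^{-1}$ in total variation.
\end{lemma}
\begin{proof}
The claim is preserved under finite sums and total variation limits of $\omega$. We may thus assume that $\omega$ has a continuous density supported inside a ball on which $\Phi$, completed by $N-k$ coordinate functions, has a derivative close to a fixed invertible matrix. The completed $\Phi$ and, for large $j$, the completed $\Phi_j$ are diffeomorphisms on this ball, and their inverses and Jacobians converge. The transformation formula and Scheff\'e's lemma give the claim for the completed maps. Now project.
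\end{proof}

\subsection{Asymptotically homogeneous recursions}\label{sec:abstract}
Let $K\neq\{0\}$ be a closed cone of positive semi-definite matrices and $\Sigma=\{\theta\in K:|\theta|=1\}$. Let $F_1,F_2,\dots$ be iid copies of a random continuous map $F:[0,\infty)\times K\to K$. Put $Y_0^{\eps,y}=y$, $Y_n^{\eps,y}=F_n(\eps,Y_{n-1}^{\eps,y})$ and $\bar Y^y=Y^{0,y}$. Denote the kernel of $Y^{1,y}$ by $P$, and let
\[
\lambda(\sigma)=\lim_{n\to\infty}\Bigl(\sup_{\theta\in\Sigma}\E|\bar Y_n^\theta|^\sigma\Bigr)^{1/n}.
\]
A pair $(\eps,y)\in\{0,1\}\times K$ is \emph{admissible} if it is not $(0,0)$. Our hypotheses are the following.
\begin{enumerate}
\item[(H1)] $F(r\eps,ry)=rF(\eps,y)$ for $r\ge0$. There are $s_0>0$, $s_\infty\in(0,\infty]$ and a random variable $M\ge1$ with $\E M^{2s}<\infty$ for $s<s_\infty$ such that
\[
\dB(F(\eps,y),F(\eps',y'))\le M\bigl(\dB(y,y')+|\sqrt\eps-\sqrt{\eps'}|\bigr),\qquad \sup_{\eps\le1,\,\theta\in\Sigma}\E|F(\eps,\theta)|^{-s_0}<\infty.
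\]
\item[(H2)] For every $\sigma\in[0,s_\infty)$ there are an $n$ and an event $\Gamma$ such that $y\mapsto\p(\{Y_n^{\eps,y}\in\cdot\}\cap\Gamma)$ is continuous in total variation at every admissible pair, and $\sup_{\theta\in\Sigma}\E[|\bar Y_n^\theta|^\sigma;\Gamma^c]<\lambda(\sigma)^n$.
\item[(H3)] For every $w$ in a dense subset of $K$ there is an $n_w$ such that, for $n\ge n_w$ and admissible $(\eps,y)$, the support of $Y_n^{\eps,y}$ contains a set of the form $\{y'+rw:r\ge0\}$.
\item[(H4)] There is a linear map $\bB$ with $\bB^n\to0$ such that $\bB^ny$ lies in the support of $Y_n^{1,y}$ for all $n$ and $y$.
\end{enumerate}

\begin{theorem}\label{th:abstract}
Under (H1)--(H4) the assertions of Proposition \ref{prop:lyap} and Theorem \ref{th:main} hold for the kernel $P$, with $\Lambda=\log\lambda$, and $\mu$ depends only on $F(0,\cdot)$.
\end{theorem}

The proof takes the rest of this subsection. Let $\mathcal I=(-s_0,s_\infty)$. By (H1), $|F(\eps,y)|\le M^2(\sqrt\eps+|y|^{1/2})^2$. Hence $\E|F(\eps,\theta)|^\sigma$ is bounded for $\eps\le1$, $\theta\in\Sigma$ and $\sigma$ in a compact subset of $\mathcal I$, and for such $\sigma$ we have $\E|\bar Y_n^\theta|^\sigma\le c^n$. For a complex-valued $\phi\in C(\Sigma)$ and $\re s\in\mathcal I$ put
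\[
\phi^{[s]}(y)=|y|^s\phi(y/|y|),\qquad Q_s\phi(\theta)=\E\phi^{[s]}(F(0,\theta)).
\]
By these moment bounds $Q_s$ is a bounded operator on $C(\Sigma)$ which is holomorphic in $s$. Homogeneity gives $Q_s^n\phi(\theta)=\E\phi^{[s]}(\bar Y_n^\theta)$, so $\lambda(\sigma)=\rho(Q_\sigma)$. We write $\|\phi\|_\alpha$ for $\|\phi\|_\infty$ plus the $\alpha$-H\"older constant of $\phi$ with respect to $\dB$.

\subsubsection{H\"older estimates}
\begin{lemma}\label{lem:holder}
For every compact interval $\mathcal J\subset\mathcal I$ there are $\alpha_0\in(0,1]$ and $c$ such that for $\re s\in\mathcal J$ and $0<\alpha\le\alpha_0$
\begin{align}
\|Q_s^n\phi\|_\alpha&\le(1+|s|)c^{n+1}\|\phi\|_\alpha,&&n\ge0,\label{eq:hol1}\\
\bigl|\E\phi^{[s]}(F(1,y))-\E\phi^{[s]}(F(0,y))\bigr|&\le c(1+|s|)\|\phi\|_\alpha|y|^{\re s-\alpha/2},&&|y|\ge1.\label{eq:hol2}
\end{align}
\end{lemma}
\begin{proof}
Put $\sigma=\re s$. We first show that for $y,y'\in K\setminus\{0\}$
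\begin{equation}\label{eq:basic}
|\phi^{[s]}(y)-\phi^{[s]}(y')|\le4(1+|s|)\|\phi\|_\alpha\bigl(|y|^{\sigma-\alpha/2}+|y'|^{\sigma-\alpha/2}\bigr)\dB(y,y')^\alpha.
\end{equation}
Let $|y|\ge|y'|$ and $h=\dB(y,y')/|y|^{1/2}$. It is enough to bound the left side by $4(1+|s|)\|\phi\|_\alpha(|y|^\sigma+|y'|^\sigma)h^\alpha$, which is trivial for $h\ge1/2$. For $h<1/2$ the triangle inequality gives $1-(|y'|/|y|)^{1/2}\le h$. Thus $\log(|y|/|y'|)\le4h$ and $\dB(y/|y|,y'/|y'|)\le2h$, and the bound follows.

Choose $p>1$, with conjugate exponent $p'$, and then $\alpha_0$ such that $\alpha_0p'<2s_\infty$ and $p(\sigma-\alpha/2)\in\mathcal I$ for all $\sigma\in\mathcal J$, $\alpha\in[0,\alpha_0]$. We have $\dB(\bar Y_n^\theta,\bar Y_n^{\theta'})\le M_1\cdots M_n\dB(\theta,\theta')$ with iid copies $M_i$ of $M$. So \eqref{eq:basic} and H\"older's inequality give \eqref{eq:hol1}. For \eqref{eq:hol2} write $y=r\theta$ and $F(1,y)=rF(1/r,\theta)$, and argue likewise with $\dB(F(1/r,\theta),F(0,\theta))\le Mr^{-1/2}$.
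\end{proof}

\subsubsection{The spectrum of the transfer operators}
\begin{lemma}\label{lem:spec}
Let $\sigma\in[0,s_\infty)$ and $\lambda=\lambda(\sigma)$.
\begin{enumerate}
\item[(i)] There are a strictly positive $e_\sigma\in C(\Sigma)$ and a probability measure $\mu_\sigma$ with support $\Sigma$ such that $Q_\sigma e_\sigma=\lambda e_\sigma$, $\mu_\sigma Q_\sigma=\lambda\mu_\sigma$ and $\|\lambda^{-k}Q_\sigma^k\phi-\mu_\sigma(\phi)e_\sigma\|_\infty\le cq^k\|\phi\|_\infty$.
\item[(ii)] $\rho(Q_{\sigma+it})<\lambda$ for real $t\ne0$.
\item[(iii)] There are $n$ and $\eta,t_0>0$ such that $\|Q_s^n\|\le q\lambda^n$ if $|\re s-\sigma|\le\eta$ and $|\im s|\ge t_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $n$ and $\Gamma$ from (H2). Then $\lambda>0$, and $\p(\Gamma)>0$ because $\|Q_\sigma^n\|\ge\lambda^n$. Write $Q_s^n=Q_s'+Q_s''$ with $Q_s'\phi(\theta)=\E[\phi^{[s]}(\bar Y_n^\theta);\Gamma]$. For small $\eta$, H\"older's inequality and the moment bounds show that the measures
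\begin{equation}\label{eq:weighted}
(|w|^{\sigma-\eta}+|w|^{\sigma+\eta})\,\p(\{\bar Y_n^y\in dw\}\cap\Gamma)
\end{equation}
are also continuous in total variation for $y\in K\setminus\{0\}$. By the Arzel\`a--Ascoli theorem $Q_s'$ is compact for $|\re s-\sigma|\le\eta$. Moreover, $\|Q_s''\|\le\sup_\theta\E[|\bar Y_n^\theta|^{\re s};\Gamma^c]$. This bound is convex, hence continuous, in $\re s$. After decreasing $\eta$ we get $\|Q_s''\|\le q\lambda^n$, so the essential spectral radius of $Q_s$ is less than $\lambda$.

(i) The Krein--Rutman theorem gives an eigenfunction $e\ge0$ for $\lambda$. By (H3), for every non-empty open $O\subset\Sigma$ there is a $k$ such that
\begin{equation}\label{eq:topirr}
\p(\bar Y_k^\theta/|\bar Y_k^\theta|\in O)>0\quad\text{for all }\theta\in\Sigma.
\end{equation}
Hence $e>0$, and $\tilde Q\phi=Q_\sigma(e\phi)/(\lambda e)$ is a Feller Markov kernel. Lemma \ref{lem:small}, with $P'\phi=Q_\sigma'(e\phi)/(\lambda^ne)$, shows that $\Sigma$ is small for $\tilde Q$. Harris' theorem with $U=0$ now gives the convergence, $e_\sigma$ being a multiple of $e$. The support of $\mu_\sigma$ is $\Sigma$ by \eqref{eq:topirr}.

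(ii) Clearly $\rho(Q_{\sigma+it})\le\lambda$. In case of equality there is, by the bound on the essential spectral radius, a $\phi\ne0$ with $Q_{\sigma+it}\phi=\lambda\zeta\phi$ and $|\zeta|=1$. Then $\lambda|\phi|\le Q_\sigma|\phi|$. Integrating against $\mu_\sigma$ shows equality, so we may assume that $|\phi|=e_\sigma$. The function $f=\phi^{[\sigma+it]}/e_\sigma^{[\sigma]}$ is continuous with modulus one on $K\setminus\{0\}$, and $f(ry)=r^{it}f(y)$. The eigenvalue equation expresses $\zeta^kf(\theta)$ as a weighted mean of $f(\bar Y_k^\theta)$. Hence $f$ is constant on the support of $\bar Y_k^\theta$ with the origin removed. By (H3), $f(y'+rw)=r^{it}f(w+y'/r)$ is then constant in $r>0$ for some $w\ne0$. This is impossible as $r\to\infty$.

(iii) Let $r=e^{\pi/|\im s|}$, so that $r^s=-r^{\re s}$. By homogeneity
\[
(1+r^{\re s})\,Q_s'\phi(\theta)=\E[\phi^{[s]}(\bar Y_n^\theta)-\phi^{[s]}(\bar Y_n^{r\theta});\Gamma].
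\]
The measures \eqref{eq:weighted} are uniformly continuous on $\{1\le|y|\le2\}$. Thus $\|Q_s'\|\to0$ as $|\im s|\to\infty$, uniformly for $|\re s-\sigma|\le\eta$.
\end{proof}

By (i) and analytic perturbation theory (\cite[Chapter VII]{Kato}), for complex $s$ near $\sigma$ the operator $Q_s$ has a simple dominant eigenvalue $\lambda(s)$, which is holomorphic in $s$, and
\begin{equation}\label{eq:pert}
\|Q_s^k(Q_s-\lambda(s))\|\le c\,(q\lambda(\sigma))^k.
\end{equation}
For real $s$ this eigenvalue is the spectral radius, so the notation is consistent. Thus $\Lambda=\log\lambda$ is analytic on an open interval containing $[0,s_\infty)$. It is convex by H\"older's inequality, and $\Lambda(0)=0$. If it were affine, we would have $|\lambda(it)|=1$ for small $t$, contrary to (ii). So it is strictly convex. Markov's inequality with small positive and negative exponents shows that $\p(|n^{-1}\log|\bar Y_n^y|-\Lambda'(0)|>a)$ is summable for every $a>0$. Together with (i) this proves the assertions of Proposition \ref{prop:lyap}.

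\subsubsection{Drift inequalities}
For $\sigma\in(0,s_\infty)$ let $U=e_\sigma^{[\sigma]}$ and $U(0)=0$. The function $\E U(F(\eps,y))$ is continuous in $(\eps,y)$. Therefore $r^{-\sigma}PU(r\theta)=\E U(F(1/r,\theta))\to\lambda(\sigma)e_\sigma(\theta)$ uniformly on $\Sigma$ as $r\to\infty$. So for every $\eta>0$ there is a $b$ with
\begin{equation}\label{eq:drift}
(\lambda(\sigma)-\eta)U-b\le PU\le(\lambda(\sigma)+\eta)U+b.
\end{equation}
By (H2), (H4) and Lemma \ref{lem:small} with $x_0=0$, compact sets are small for $P$. If $\gamma<0$, then $\lambda(\sigma)<1$ for small $\sigma>0$. Harris' theorem, applied for each $\sigma$ with $\lambda(\sigma)<1$, yields all of Theorem \ref{th:main}(i) except the necessity of $\gamma<0$.

From now on let $\pi$ be \emph{any} invariant probability measure, with no assumption on $\gamma$, and define
\[
\kappa=\sup\Bigl\{\sigma\in[0,s_\infty):\int|y|^\sigma\pi(dy)<\infty\Bigr\}.
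\]
We claim that $\Lambda\le0$ on $(0,\kappa)$. Otherwise \eqref{eq:drift} gives $P(U-b')\ge a(U-b')$ with $a>1$, some $b'$ and $\pi(U)<\infty$. Then $P^nU\to\infty$ on $\{U>b'\}$. This set has positive $\pi$-measure by (H3), which contradicts $\pi(P^nU)=\pi(U)$.

If $\kappa=s_\infty$, strict convexity now shows that $\gamma<0$ and that $\Lambda$ has no positive zero, and nothing is left to prove. So let $\kappa<s_\infty$, where $\kappa=0$ is not yet excluded. By continuity $\lambda(\kappa)\le1$. If $\lambda(\kappa)<1$, Harris' theorem would give a finite moment of order larger than $\kappa$. Hence $\lambda(\kappa)=1$.

\subsubsection{Continuation of the Mellin transform}
Fix a compact interval $\mathcal J\subset\mathcal I$ with $\kappa$ in its interior, take $\alpha_0$ from Lemma \ref{lem:holder}, and let $\|\phi\|_{\alpha_0}<\infty$. Below always $\re s\in\mathcal J$. With $\chi$ the indicator function of $\{|y|\ge1\}$, define
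\[
\cM_s(\phi)=\int\chi\phi^{[s]}d\pi,\qquad R_s(\phi)=\int\Bigl(\E(\chi\phi^{[s]})(F(1,y))-\chi(y)\,\E\phi^{[s]}(F(0,y))\Bigr)\pi(dy).
\]
For $\re s<\kappa$ the invariance of $\pi$ gives
\begin{equation}\label{eq:mellin}
\cM_s(\phi)=\cM_s(Q_s\phi)+R_s(\phi).
\end{equation}
For $|y|<1$ the integrand of $R_s(\phi)$ is bounded by $c\|\phi\|_\infty$. For $|y|\ge1$ it differs from the difference in \eqref{eq:hol2} by at most $\|\phi\|_\infty\E|F(1,y)|^{-s_0}\le c\|\phi\|_\infty$. Consequently, for $0<\alpha\le\alpha_0$,
\begin{equation}\label{eq:R}
|R_s(\phi)|\le c_\alpha(1+|s|)\|\phi\|_\alpha\qquad\text{if }\re s\le\kappa+\alpha/4.
\end{equation}
By dominated convergence $R_s(Q_s^k\phi)$ is holomorphic in the interior of this region.

We combine this with the elementary inequality $\|f\|_{\vartheta\alpha_0}\le3\|f\|_\infty^{1-\vartheta}\|f\|_{\alpha_0}^\vartheta$, $\vartheta\in(0,1)$. Suppose that $\|f_k\|_\infty\le bq^k$ and $\|f_k\|_{\alpha_0}\le bc^k$. Choose $\vartheta$ with $q^{1-\vartheta}c^\vartheta\le q^{1/2}$. Then \eqref{eq:R} gives
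\begin{equation}\label{eq:interp}
|R_s(f_k)|\le c'b(1+|s|)q^{k/2}\qquad\text{if }\re s\le\kappa+\vartheta\alpha_0/4.
\end{equation}

\paragraph{Near $\kappa$.} Put $\psi_s=(Q_s-\lambda(s))\phi$. By \eqref{eq:pert} and \eqref{eq:hol1} we may take $f_k=Q_s^k\psi_s$ in \eqref{eq:interp}, uniformly for $s$ in a small disc around $\kappa$. For $\re s<\kappa$, iterating \eqref{eq:mellin} gives $\cM_s(\psi_s)=\sum_{k\ge0}R_s(Q_s^k\psi_s)$. Another use of \eqref{eq:mellin} yields
\[
(1-\lambda(s))\,\cM_s(\phi)=R_s(\phi)+\sum_{k\ge0}R_s(Q_s^k\psi_s).
\]
The right side is holomorphic in a full disc around $\kappa$. Hence $\cM_s(\phi)$ extends meromorphically to this disc.

By Landau's theorem $\cM_s(1)$ has a pole at $\kappa$, so $\cM_\sigma(1)\to\infty$ as $\sigma\uparrow\kappa$. Since $\cM_\sigma(1)\le1$ for $\sigma<0$, we conclude that $\kappa>0$. Thus $\Lambda(0)=\Lambda(\kappa)=0$, and strict convexity gives $\gamma<0<\Lambda'(\kappa)$. This proves the necessity of $\gamma<0$. It also shows that $\kappa$ is the only positive zero of $\Lambda$ and that the pole is simple.

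It follows that $\ell(\phi)=\lim_{\sigma\uparrow\kappa}(\kappa-\sigma)\cM_\sigma(\phi)$ exists and that $\ell(1)>0$. Being positive, $\ell$ extends to a finite measure on $\Sigma$. Multiplying \eqref{eq:mellin} by $\kappa-\sigma$ and letting $\sigma\uparrow\kappa$ gives $\ell Q_\kappa=\ell$. By Lemma \ref{lem:spec}(i), $\ell=\ell(1)\mu_\kappa$. We put $\mu=\mu_\kappa$ and $c_0=\ell(1)/\kappa$.

\paragraph{Away from $\kappa$.} Let $t_1>0$. By Lemma \ref{lem:spec}(ii), (iii) and compactness there is an $\eta>0$ such that $\|Q_s^k\|\le cq^k$ for $|\re s-\kappa|\le\eta$ and $|\im s|\ge t_1$. There we apply \eqref{eq:interp} with $f_k=Q_s^k\phi$ and $b=c(1+|s|)$. The series $\sum_kR_s(Q_s^k\phi)$ equals $\cM_s(\phi)$ for $\re s<\kappa$ and, after decreasing $\eta$, continues it holomorphically. Taking $t_1$ small, we find that $\cM_s(\phi)$ is meromorphic near a strip $|\re s-\kappa|\le\eta<\kappa$. Its only singular part there is $\ell(\phi)/(\kappa-s)$, and it is $O(|s|^2)$ as $|\im s|\to\infty$.

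\subsubsection{Inversion}
Lipschitz functions on $\Sigma$ are also Lipschitz for $\dB$, and we may assume $\phi\ge0$. Denote the left side of \eqref{eq:tail} by $T(x)$. Let $\xi$ be a random variable with a smooth density supported in $[0,1]$. Then $\hat k(s)=\E e^{s\xi}$ decays faster than any power in vertical strips. For $h\in(0,1]$ put
\[
T_h(x)=\int_{|y|\ge1}\p(|y|e^{h\xi}>x)\,\phi(y/|y|)\,\pi(dy).
\]
Then $T_h(xe^h)\le T(x)\le T_h(x)$ for $x\ge1$. Mellin inversion, followed by a shift of the contour to $\re s=\kappa+\eta$, gives
\[
T_h(x)=\frac1{2\pi i}\int_{\re s=\kappa-\eta}\cM_s(\phi)\,x^{-s}\hat k(hs)\frac{ds}s=c_0\mu(\phi)\hat k(h\kappa)x^{-\kappa}+O(h^{-2}x^{-\kappa-\eta}).
\]
As $\hat k(h\kappa)=1+O(h)$, the choice $h=x^{-\eta/3}$ proves \eqref{eq:tail} with $\delta=\eta/3$. This completes the proof of Theorem \ref{th:abstract}.\hfill$\Box$

\subsection{Proofs of Section \ref{sec:models}}
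\subsubsection{Proof of Lemma \ref{lem:flow}}
Consider two c\`adl\`ag solutions with data $(\eps,y)$ and $(\eps',y')$. By \eqref{eq:bures} and \eqref{eq:AY}, $\|V_u^{1/2}-V_u'^{1/2}\|_F^2\le2D_u$. Also $\dB(aa^\top,a'a'^\top)\le\|a-a'\|$ for vectors $a,a'$. Applying \eqref{eq:bures} to the sum \eqref{eq:volterra} we get
\[
D_t\le e^{2\|B\|t}D_0+\sum_{u\le t}e^{2\|B\|(t-u)}\,2\|A\|^2\|\Delta L_u\|^2D_{u-}.
\]
Gronwall's inequality for Stieltjes integrals gives \eqref{eq:flow}, and with it uniqueness. By \cite{S2010} solutions exist a.s. for a countable dense set of data with $\eps>0$. By \eqref{eq:flow} they extend continuously to all data, locally uniformly in time, and the limits solve \eqref{eq:volterra} by dominated convergence. The last claim is the case $(\eps',y')=(0,0)$.\hfill$\Box$

\subsubsection{Proof of Lemma \ref{lem:state}}
By induction on $n$, a solution on $\Z$ satisfies $V_t\succeq\sum_{k<n}\cB^k(C)$. So $\cB^k(C)\to0$, and $C\succ0$ implies $\rho(\cB)<1$.

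Now let $\rho(\cB)<1$. The matrix $H=\sum_k(\cB^*)^kI_d$ satisfies $\cB^*H\prec H$. Hence $\sum_iq^{-i}\cB_i^*H\preceq H$ for some $q<1$. The functional $l(y)=\sum_iq^{-i}\tr(Hy^{(i)})$ then obeys $l(\bB y)\le q\,l(y)$ for $y\succeq0$, so $\rho(\bB)<1$. Given a stationary solution of \eqref{eq:bekk}, put
\[
Y_t^{(i)}=\sum_{j=i}^m\bigl(\cA_j(X_{t+i-1-j}X_{t+i-1-j}^\top)+\cB_j(V_{t+i-1-j}-C_*)\bigr).
\]
Since $C_*=C+\cB(C_*)$, this stationary process satisfies \eqref{eq:chain}. As $\bB^nY_{t-n}\to0$ in probability, it has the stated series representation and so lies in $K$. Conversely, iterating \eqref{eq:chain} $m$ times gives \eqref{eq:bekk}.\hfill$\Box$

\subsection{Proofs of Section \ref{sec:main}}
\subsubsection{Proposition \ref{prop:lyap} and Theorem \ref{th:main} for the BEKK process}
We verify (H1)--(H4) for $F(\eps,y)=\bB y+\bA((\eps C_*+y^{(1)})^{1/2}Z)$.

\paragraph{Hypothesis (H1).} The matrix $\bB y+\bA(x)$ is a finite sum of terms $NyN^\top$ and $Nxx^\top N^\top$. So \eqref{eq:bures} and \eqref{eq:AY} give the Lipschitz bound with $M=c(1+\|Z\|)$.

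For the negative moment write $|F(\eps,\theta)|=|\bB\theta|+Z^\top SZ$, where $S=V^{1/2}(\sum A_{ik}^\top A_{ik})V^{1/2}$ and $V=\eps C_*+\theta^{(1)}$. If the $B_{ik}$ have no common null vector, $|\bB\theta|$ is bounded away from zero and we are done. In general $|\bB\theta|+|S|$ is continuous in $\theta$, non-decreasing in $\eps$, and positive at $\eps=0$ by (B2). So it is bounded away from zero. With $u$ a leading unit eigenvector of $S$ we get $|F(\eps,\theta)|\ge c^{-1}\min\{1,(u^\top Z)^2\}$. A bounded density and $\E\|Z\|^a<\infty$ give $\p(|u^\top Z|\le h)\le c(hR^{d-1}+R^{-a})$ for all $R\geq1$. Taking $R=h^{-1/d}$ yields the negative moment.

\paragraph{Hypothesis (H2).} We take $\Gamma=\Omega$. Since $\lambda(\sigma)\ge\min_\theta\E|F(0,\theta)|^\sigma>0$, only the continuity needs proof. Fix $\eps\in\{0,1\}$ and call $y$ \emph{regular} if the process started at $y$ has $V_k\succ0$ a.s. for all $k\ge0$. For admissible $(\eps,y)$ the state $Y_{n_0}^{\eps,y}$ is a.s. regular by (B2), and it is continuous in $y$. By the Markov property and dominated convergence it suffices to find an $n$ for which the law of $Y_n^{\eps,y}$ is continuous in total variation at every regular $y$.

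Let $\omega_y$ be the law of $(X_0,\dots,X_{n-1})$. Given the earlier returns, $X_k$ has the law of $V_k^{1/2}Z$, and $V_k$ is a polynomial in $y$ and these returns. For regular $y$ it follows by induction that $\omega_y$ is equivalent to the Lebesgue measure. By Lemma \ref{lem:image} the law of $V^{1/2}Z$ is continuous in total variation at every $V\succ0$. Exchanging the conditional laws one at a time, we get $\|\omega_{y'}-\omega_y\|_{\mathrm{TV}}\to0$ as $y'\to y$.

Let $W$ be the linear span of $K$, $l=\dim W$ and $W_1=\bB^lW$. Then $\bB^kW=W_1$ for all $k\ge l$. Thus for every such $k$ the matrices $\bB^j\bA(x)$, $j\ge k$, $x\in\R^d$, span $W_1$. We can therefore choose a basis of $W_1$ of the form $\bB^{k_i}\bA(a_i)$ with $l\le k_1<k_2<\cdots$. Let $n$ exceed $l$ and all $k_i$, and put $x_k=X_{n-1-k}$. Then
\begin{equation}\label{eq:poly}
Y_n^{\eps,y}=\bB^ny+\Phi(x_l,\dots,x_{n-1})+\sum_{k<l}\bB^k\bA(x_k),\qquad \Phi=\sum_{k=l}^{n-1}\bB^k\bA(x_k)\in W_1.
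\end{equation}
At a point with $x_{k_i}=a_i$ the radial derivatives of $\Phi$ span $W_1$. As $\Phi$ is polynomial, its derivative is onto $W_1$ almost everywhere. By Lemma \ref{lem:image} the vector $(\Phi,x_0,\dots,x_{l-1})$ has a density on $W_1\times\R^{dl}$ under $\omega_y$. Replacing $y$ by $y'$ in \eqref{eq:poly} replaces $\omega_y$ by $\omega_{y'}$ and translates $\Phi$ by $\bB^n(y'-y)\in W_1$. Since translation is continuous in $L^1$, the claim follows.

\paragraph{Hypotheses (H3) and (H4).} Let $w=\sum_{k<j}\bB^k\bA(a_k)\in K_*$ and let $y_1$ be regular. For $n\ge j$ the support of $Y_n^{\eps,y_1}$ contains $\bB^ny_1+rw$ for all $r\ge0$, because $\omega_{y_1}$ has full support. With $w=0$ this is (H4). For admissible $(\eps,y)$ choose a regular $y_1$ in the support of $Y_{n_0}^{\eps,y}$. By the Feller property the support of $Y_{n_0+n}^{\eps,y}$ contains that of $Y_n^{\eps,y_1}$, which gives (H3).\hfill$\Box$

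\subsubsection{Proposition \ref{prop:lyap} and Theorem \ref{th:main} for the MUCOGARCH process}
We verify (H1)--(H4) for $F(\eps,y)=Y_1^{\eps,y}$. This suffices. Indeed, with $P_t$ the transition semigroup, if $\pi$ is the unique invariant law of $P_1$, then $\pi P_t$ is invariant for $P_1$ and so equals $\pi$. Moreover, the total variation distance to $\pi$ is non-increasing in $t$.

\paragraph{Hypothesis (H1).} Homogeneity follows from uniqueness in Lemma \ref{lem:flow}, and we can take $M=c\,\cE_1^{1/2}$. By the exponential formula for Poisson random measures $\E\cE_t^s<\infty$ for $s<s_\infty$. Finally $|F(\eps,y)|\ge e^{-2\|B\|}|y|$ by \eqref{eq:volterra}.

\paragraph{Growth of the rank.} Let $y\ne0$ and $A_t=e^{-Bt}Ae^{Bt}$. By \eqref{eq:volterra} the subspaces $E_t=e^{-Bt}\ran\bar Y_{t-}^y$ are non-zero and increase with $t$. So they take at most $d$ values along a path. A jump of size $z$ at time $t$ raises the rank unless $A_te^{-Bt}(\bar Y_{t-}^y)^{1/2}z\in E_t$. Unless $A_tE_t\subset E_t$, these exceptional $z$ form a subspace of dimension less than $d$. For a fixed proper $E$ the set $\{t:A_tE\subset E\}$ is countable, by analyticity and (M2). Hence the exceptional $(t,z)$ with $E_t\ne\R^d$ form a $dt\,\nu_L(dz)$-null set. By the compensation formula, a.s. every jump of $L$ raises the rank of $\bar Y^y$ until it equals $d$.

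\paragraph{Hypothesis (H2): continuity.} Choose $\eta\ge0$ with $\nu_L(\|z\|>\eta)<\infty$, and call the jumps of norm larger than $\eta$ \emph{marked}. Let $T_1<T_2<\cdots$ be their times and $\zeta_1,\zeta_2,\dots$ their sizes. The sizes are iid with a density and are independent of the rest of $L$. Put $l=d+d(d+1)/2$ and $\Gamma=\{T_l\le n\}$.

Fix an admissible pair $(\eps,y)$. On the open set $O=\{x\in\s_d:\eps C+x\succ0\}$ the jump coefficient
\[
g(x,z)=A(\eps C+x)^{1/2}zz^\top(\eps C+x)^{1/2}A^\top
\]
is smooth. Both $g$ and its $x$-derivatives are $O(\|z\|^2)$, locally uniformly in $x$. By the previous paragraph $Y_{T_d}^{\eps,y}\in O$ a.s. By \eqref{eq:volterra}, solutions started in $O\cap\s_d^+$ stay in compact subsets of $O$ on bounded time intervals. The equation is a pathwise Stieltjes equation, so its solution maps are $C^1$ near such initial values, and their derivatives solve the linearised equation (see \cite[Chapter V]{Protter}). The determinant of such a derivative is a positive factor times the absolutely convergent product of the numbers $\det(\mathrm{id}+\partial_xg(Y_{u-},\Delta L_u))$. Now $z\mapsto\det(\mathrm{id}+\partial_xg(x,z))$ is a polynomial with value one at zero, so its zero set is $\nu_L$-null. By the compensation formula all these derivatives along $Y^{\eps,y}$ after time $T_d$ are a.s. invertible.

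For $j\ge d$ let $\mathcal R_j\subset\s_d$ be the range of the derivative of $Y_{T_j}^{\eps,y}$ with respect to $(\zeta_{d+1},\dots,\zeta_j)$, with $\mathcal R_d=\{0\}$. Suppose that $k=\dim\mathcal R_j<\dim\s_d$. The corresponding range for $x=Y^{\eps,y}_{T_{j+1}-}$ also has dimension $k$. Let $v_1,\dots,v_k$ be a basis of it. Then $\mathcal R_{j+1}$ contains the vectors $v_i+\partial_xg(x,\zeta_{j+1})v_i$, and it contains $g(x,\zeta_{j+1})=\frac12\partial_zg(x,\zeta_{j+1})\zeta_{j+1}$. The polynomial
\[
z\mapsto g(x,z)\wedge\bigwedge_{i=1}^k\bigl(v_i+\partial_xg(x,z)v_i\bigr)
\]
has the quadratic part $g(x,z)\wedge v_1\wedge\dots\wedge v_k$. This does not vanish identically, since $A$ is invertible and so the matrices $g(x,z)$ span $\s_d$. As $\zeta_{j+1}$ has a density and is independent of $x,v_1,\dots,v_k$, we get $\dim\mathcal R_{j+1}>k$ a.s. Once $\mathcal R_j=\s_d$, this persists by invertibility. Hence $\mathcal R_l=\s_d$ a.s.

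Now condition on all of $L$ except $\zeta=(\zeta_{d+1},\dots,\zeta_l)$. On $\Gamma$ we have $Y_n^{\eps,y'}=\Phi(Y_{T_d}^{\eps,y'},\zeta)$ with a map $\Phi$ which is $C^1$ near all points whose first component lies in $O\cap\s_d^+$. By Fubini's theorem, $\partial_\zeta\Phi(Y_{T_d}^{\eps,y},\zeta)$ is a.s. onto for almost every value of $\zeta$ under its law. If $y_j\to y$, then $Y_{T_d}^{\eps,y_j}\to Y_{T_d}^{\eps,y}$, and Lemma \ref{lem:image} shows that the conditional laws converge in total variation. Integration gives the continuity in (H2), for any $n$ and $\eta$.

\paragraph{Hypothesis (H2): the event $\Gamma^c$.} Let $\beta$ be the largest real part of an eigenvalue of $B$. By \eqref{eq:volterra}, $\lambda(\sigma)\ge e^{2\sigma\beta}$. If $\nu_L$ is infinite, take $n=1$ and let $\eta\downarrow0$. Then $\p(\Gamma^c)\to0$ and $\sup_\theta\E[|\bar Y_1^\theta|^\sigma;\Gamma^c]\le\E[\cE_1^\sigma;\Gamma^c]\to0$.

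If $\nu_L$ has finite mass $\bar\nu$, take $\eta=0$ and $\beta'>\beta$ with $2\sigma(\beta'-\beta)<\bar\nu$. We have $\|e^{Bt}\|^2\le ce^{2\beta't}$. If there are exactly $j$ jumps up to time $n$, then $|\bar Y_n^\theta|\le c^{j+1}e^{2\beta'n}\prod_{i\le j}(1+\|A\|^2\|\zeta_i\|^2)$. Hence
\[
\sup_\theta\E[|\bar Y_n^\theta|^\sigma;\Gamma^c]\le c\,n^le^{(2\sigma\beta'-\bar\nu)n},
\]
which is less than $\lambda(\sigma)^n$ for large $n$.

\paragraph{Hypotheses (H3) and (H4).} Prescribe finitely many non-zero jumps at distinct times in $(0,n)$. We claim that the resulting value of \eqref{eq:volterra} at time $n$ lies in the support of $Y_n^{\eps,y}$. Take $\eta>0$ below the norms of these jumps. With positive probability the marked jumps in $[0,n]$ agree with the prescribed ones in number and are arbitrarily close to them in time and size. Independently, the sum of $\|\Delta L_u\|^2$ over the unmarked jumps is arbitrarily small with positive probability, being the value of a driftless subordinator. By \eqref{eq:volterra} and $|V_t|\le\cE_t|V_0|$, the unmarked jumps then have an arbitrarily small effect between marked ones. This proves the claim.

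Prescribing no jumps gives (H4) with $\bB y=e^Bye^{B^\top}$. For (H3), the argument on the rank provides jumps in $(0,1/2)$ after which $V\succ0$. Add $d$ jumps $z_i$ at times $t_i\in(1/2,1)$. They contribute $\sum_ia_ia_i^\top$ to $Y_n$, where the vectors $a_i=e^{B(n-t_i)}AV_{t_i-}^{1/2}z_i$ can be chosen freely, one after the other. So for every $n\ge1$ the support contains a set $y'+\s_d^+$.\hfill$\Box$

\subsubsection{Proof of Theorem \ref{th:rv}}
Let $\Upsilon(\eps,y)$ be the vector $\Upsilon$ for the process $Y^{\eps,y}$, so that $\Upsilon(r\eps,ry)=\sqrt r\,\Upsilon(\eps,y)$. Fix $s\in(\kappa,s_\infty)$. We claim that $\Upsilon(\eps,y)$ is continuous in probability and
\begin{equation}\label{eq:upsilon}
\E\|\Upsilon(\eps,y)\|^{2s}\le c(\eps+|y|)^s.
\end{equation}
For the BEKK process this is clear from (H1). For the MUCOGARCH process, \eqref{eq:flow} and \eqref{eq:AY} show that the integrand $V^{1/2}$ is continuous in $(\eps,y)$, uniformly on $[0,n+1]$, and bounded by $(\cE_{n+1}|V_0|)^{1/2}$. This gives continuity in probability. Split $L$ into a drift, a martingale with bounded jumps, and the jumps of norm larger than one. The drift satisfies \eqref{eq:upsilon}. So does the martingale part, by Kunita's inequality (\cite[Theorem 4.4.23]{Applebaum}) if $s\ge1$ and by Lenglart's inequality if $s<1$. Each large jump satisfies $\|V_{u-}^{1/2}\Delta L_u\|^2\le|V_0|\cE_{u-}\|\Delta L_u\|^2\le c|V_0|\cE_{n+1}$. Their number is Poisson distributed, and H\"older's inequality finishes the proof of \eqref{eq:upsilon}.

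The function $\bar g(\eps,y)=\E g(\Upsilon(\eps,y))$ is therefore bounded and continuous, with $|\bar g(\eps,y)|\le c(\eps+|y|)^s$. By homogeneity
\[
x^\kappa\,\E g(x^{-1/2}\Upsilon)=x^\kappa\int\bar g(1/x,y/x)\,\pi(dy).
\]
By \eqref{eq:tail} the region $|y|\le ax$ contributes at most $ca^{s-\kappa}+o(1)$. On $\{|y|>a\}$ the finite measures $x^\kappa\pi(x\,\cdot)$ converge weakly to $c_0\kappa r^{-\kappa-1}dr\,\mu(d\theta)$, where $y=r\theta$. Also $\bar g(1/x,\cdot)\to\bar g(0,\cdot)$ boundedly and locally uniformly. Letting $x\to\infty$ and then $a\downarrow0$ proves \eqref{eq:rv}.

The limit measure is homogeneous, so it does not charge the level set $\{f=1\}$ of a continuous function $f$ that is homogeneous of positive degree. The two tail asymptotics follow, with
\[
a_u=c_0\int(u^\top\bar V_0^\theta u)^\kappa\mu(d\theta),\qquad b_u=c_0\int\E(u^\top\bar X_0^\theta)_+^{2\kappa}\,\mu(d\theta).
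\]
The set $\{\theta:\bar V_0^\theta\succ0\}$ is open in $\Sigma$ and non-empty, so it has positive $\mu$-measure. Thus $a_u>0$, and it remains to see that $\p(u^\top\bar X_0^\theta>0)>0$ on this set. For the BEKK process this holds because $Z$ has full support. For the MUCOGARCH process condition on exactly one jump of norm larger than one in $(1-h,1]$. As $h\downarrow0$ the rest of the integral over this interval tends to zero in probability. So the conditional law of $u^\top\bar X_0^\theta$ tends to that of $u^\top\bar X_0^\theta+u^\top(\bar V_1^\theta)^{1/2}\zeta$, where $\zeta$ is an independent jump of norm larger than one. The limit charges $(0,\infty)$, since $\bar V_1^\theta\succ0$ and $\nu_L$ has full support.\hfill$\Box$

\subsubsection{Proof of Proposition \ref{prop:kappa}}
We show that $\Lambda(s)\to\infty$ as $s\uparrow s_\infty$, using $\lambda(s)^n\ge\inf_\theta\E|\bar Y_n^\theta|^s$.

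(i) By (H3) and lower semicontinuity, $\inf_\theta\p(|\bar Y_n^\theta|>2)=b>0$ for some $n$. Hence $\lambda(s)^n\ge b2^s$.

(ii) For a suitable $n$ we have $\p(\bar V_n^\theta\succ0)>0$ for all $\theta$. By lower semicontinuity and compactness there is a $b>0$ with $\p(\bar V_n^\theta\succ bI_d)\ge b$ for all $\theta$. On this event $|\bar Y_{n+1}^\theta|$ is at least a positive constant times $\|Z_n\|^2$, respectively times $\sum_{n<u\le n+1}\|\Delta L_u\|^2$. These variables are independent of the event, and their $s$-th moments tend to infinity.\hfill$\Box$

\subsection{Proofs of Section \ref{sec:irred}}
\subsubsection{Proof of Proposition \ref{prop:irred}}
(i) Suppose that (M2) fails, and let $E$ be the complexification of a proper invariant subspace. By analyticity $e^{Bt}E$ is invariant under $A$ for all $t\in\mathbb C$. The Pl\"ucker vector of $e^{Bt}E$ has the form $\sum_je^{b_jt}p_j(t)$ with distinct $b_j$ and non-zero vector polynomials $p_j$. Choose $\zeta\in\mathbb C$ such that the numbers $\re(\zeta b_j)$ are distinct. As $r\to\infty$ the subspace $e^{B(\zeta r+t)}E$ converges in the Grassmannian, and the limit does not depend on $t$. This limit is a proper subspace invariant under $A$ and $B$.

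(ii) Let $y\ne0$. Since $\bar V_{i-1}\succeq y^{(i)}$, we have $\bar V_t\ne0$ for some $t<m$. Moreover, $\bar V_{t+1}\succeq B\bar V_tB^\top+A\bar X_t\bar X_t^\top A^\top$. So the subspaces $E_t=B^{-t}\ran\bar V_t$ increase, and $E_{t+1}$ contains $B^{-t-1}A\bar X_t$. Given the past, $B^{-t}\bar X_t$ has a density on $E_t$. Thus $E_{t+1}=E_t$ a.s. implies that $E_t$ is invariant under $B^{-t-1}AB^t$. By the Cayley--Hamilton theorem for the invertible map $x\mapsto B^{-1}xB$, any $d^2$ consecutive matrices of this sequence span the same space. Hence $\dim E_t$ grows at least once in every $d^2$ steps until it equals $d$. So (B2) holds with $n_0=m+d^3$.

Now let the eigenvalues of $B$ be positive, and let $AB^jE\subset B^{j+1}E$ for a proper $E\subset\R^d$ and all $j\ge0$. As in (i), now with $\zeta=1$, $B^jE$ converges to a real subspace invariant under $A$ and $B$.

(iii) Both conditions hold if the matrices in question generate the algebra of all $d\times d$ matrices. This is a Zariski open property, so one example is enough. The case $d=1$ is trivial. For $d\ge2$ let all entries of $A$ equal one, and let $B$ be diagonal with positive entries whose ratios $b_k/b_l$, $k\ne l$, are all distinct. By a Vandermonde argument the span of the $B^{-j-1}AB^j$ contains all off-diagonal matrix units. These generate the full algebra, and they lie in the algebra generated by $A$ and $B$.

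(iv) If $\bar V_t\ne0$, then a.s. $\bar X_t\ne0$ and $\bar V_{t+1}\succeq\cA_1(\bar X_t\bar X_t^\top)\succ0$.\hfill$\Box$

\subsubsection{Proof of Theorem \ref{th:gauss}}
Let $Jx=(x,0,0,\dots)$ and let $\mathsf S$ be the right shift on $\mathcal H$. Then $\bT=\mathsf S+\sqrt\tau J\Xi$ and $\|\mathsf S\|=\sqrt r$. With independent standard normal vectors $N_t$ consider the Markov chain
\begin{equation}\label{eq:linear}
\bx_t=\bT_t\bx_{t-1}+\sqrt{\tau_t}\,JC_*^{1/2}N_t.
\end{equation}
Given $\bx_{t-1}=(x_k)$ and $\tau_t$, the new coordinate is centred normal with covariance $\tau_t(C_*+\sum_k(\bB^k\bA(x_k))^{(1)})$. By Lemma \ref{lem:state}, the invariant laws of \eqref{eq:linear} are thus the laws of $(X_{-k})_{k\ge0}$ under stationary solutions, provided that this sequence always lies in $\mathcal H$.

To check this, note that $U_t=\log(1+|Y_t|)$ is stationary and $U_{t+1}-U_t\le c+\log(1+\|Z_t\|^2)$, which is integrable. By Birkhoff's theorem $(U_0-U_{-k})/k$ converges a.s. in $[-\infty,\infty)$. It tends to zero in probability, so the limit is zero. Hence $\|X_{-k}\|$ grows subexponentially, as required.

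After $n$ steps from $\bx$ the chain has the law of $\Pi_n\bx+S_n$, where $S_n=\sum_{k=1}^n\sqrt{\tau_k}\,\Pi_{k-1}JC_*^{1/2}N_k$. By Kingman's theorem $n^{-1}\log\|\Pi_n\|\to\gamma_\bT$ a.s. If $\gamma_\bT<0$, then $S_n$ converges a.s., and the law of $S_\infty$ is the unique invariant law.

Conversely, let $\bx$ be independent of the noise and have an invariant law. Then $\Pi_n\bx+S_n$ and $\Pi_n\bx-S_n$ both have this law, so $\|S_n\|$ is tight. Given all $\tau_k$ and $\Xi_k$, the vector $S_n$ is Gaussian with mean square $v_n=\sum_{k\le n}\tau_k\|\Pi_{k-1}JC_*^{1/2}\|_F^2$. By the Paley--Zygmund inequality $\|S_n\|^2\ge v_n/2$ with conditional probability at least $1/12$. Hence $v_\infty<\infty$ a.s. Put $a_k=\sqrt{\tau_k}\,\|\Pi_{k-1}J\|\,\|\Xi_k\|$. The conditional expectations of $a_k^2$, given $\tau_k$ and the noise before step $k$, sum to at most $cv_\infty$. So $\sum_ka_k^2<\infty$ a.s. Since
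\begin{equation}\label{eq:Pi}
\|\Pi_k\|\le\sqrt r\,\|\Pi_{k-1}\|+a_k,
\end{equation}
we get $\|\Pi_k\|\to0$ a.s.

This implies $\gamma_\bT<0$, a known fact (for matrices see \cite{Bougerol}) whose short proof we include. Choose $l$ such that the event $\{\|\Pi_n\|\le1/2\text{ for all }n\ge l\}$ has probability $b>0$. By the ergodic theorem its shifts occur at multiples $t_1<t_2<\cdots$ of $l$ with $t_j/j\to l/b$. Then $\|\Pi_{t_j}\|\le2^{1-j}\|\Pi_{t_1}\|$, so $\gamma_\bT\le-(b/l)\log2$.

Finally, by stationarity $\E\|X_0\|^{2s}<\infty$ is equivalent to $\E\|S_\infty\|^{2s}<\infty$. If $\E\tau^s<\infty$ and $\E\|\Pi_n\|^{2s}<1$ for some $n$, the terms of $S_\infty$ decay geometrically in $L^{2s}$. Conversely, $\E\|S_\infty\|^{2s}<\infty$ gives $\E v_\infty^s<\infty$ by the Paley--Zygmund inequality. The first term of $v_\infty$ shows that $\E\tau^s<\infty$. Independence and dominated convergence give $\E a_k^{2s}\to0$, and \eqref{eq:Pi} yields $\E\|\Pi_k\|^{2s}\to0$.\hfill$\Box$

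\end{document}
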